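# The central limit theorem for Smoluchowski coagulation under a second moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the central limit theorem for the Marcus–Lushnikov process for measurable kernels of at most multiplicative growth, up to the blow-up of the second moment. No continuity, monotonicity or higher moment is needed, and gelling and singular kernels are included. The theorem follows from a stronger fact: the forest of coagulation histories is contiguous to a Poisson process of trees. For arbitrary deterministic initial data with four moments we also obtain the optimal rate $N^{-1/2}$.

## 1. Introduction

### 1.1 The model

Let $E$ be a standard Borel space. Let $K(x,y,dz)$ be a finite measurable kernel, symmetric in $x,y$, and put $k(x,y)=K(x,y,E)$. In the Marcus–Lushnikov process, each unordered pair of particles of types $x,y$ merges into one particle of type $z$ at rate $N^{-1}K(x,y,dz)$. We write $\mu^N_t$ for $N^{-1}$ times the sum of the Dirac masses at the particles.

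Our only assumption on $K$ is that, for some measurable $\varphi:E\to[1,\infty)$,
$$k(x,y)\le\varphi(x)\varphi(y),\qquad \varphi(z)\le\varphi(x)+\varphi(y)\quad K(x,y,dz)\text{-a.e.}\tag{H}$$
Put $\|\eta\|_p=\langle\varphi^p,|\eta|\rangle$, $\Delta f=f(z)-f(x)-f(y)$, and
$$\langle f,Q(\eta,\eta')\rangle=\tfrac12\int\Delta f\,K(x,y,dz)\eta(dx)\eta'(dy).$$
We abbreviate the last measure to $K\eta\eta'$. A *strong solution* of Smoluchowski's equation on $[0,T]$ is a measurable family of positive measures with
$$\mu_t=\mu_0+\int_0^tQ(\mu_s,\mu_s)\,ds,\qquad \sup_{t\le T}\|\mu_t\|_2<\infty .$$

This is the setting of Norris's well-posedness theory [11,12]. There, $\|\mu_0\|_2<\infty$ gives a unique strong solution up to the blow-up time of $\|\mu_t\|_2$. That time is infinite if $k\le\varphi(x)+\varphi(y)$ or if $\varphi^2$ is subadditive.

On $E=(0,\infty)$ with $z=x+y$, (H) covers:

- all measurable $k\le C(1+x+y)$;
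- the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$;
- all kernels $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha,\beta\le1$, including the singular and the gelling ones.

### 1.2 Previous results

The central limit theorem (CLT) is Open Problem 10 of Aldous [1]. Deaconu, Fournier and Tanré [5] treated bounded discrete kernels for a related particle system. The solvable kernel $xy$ is accessible through random graphs.

The most general CLT known to me is Kolokoltsov's [9]. His main theorem gives the rate $N^{-1/2}$ and functional convergence. It requires $E=(0,\infty)$, at least five moments, and $k$ nondecreasing and $C^2$ with bounded first and second derivatives. He also treats additive kernels and continuous kernels bounded by $C(1+\sqrt x)(1+\sqrt y)$, essentially for discrete initial data. None of these kernels gels.

Later work includes the following.

- Cepeda and Fournier [4] proved an $O(N^{-1/2})$ error bound, without a limit law, for homogeneous-like kernels of degree at most one under derivative bounds.
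- Baudelet and Catellier [3] proved an $O(N^{-1})$ weak error for smooth observables when $k=x^{-\alpha}+y^{-\alpha}$. Among works on fluctuations they also cite Amorim et al., *Scaling limits of Smoluchowski particles* (2026), which I have not seen.
- Jacquot [8] proved a law of large numbers for coagulation histories.
- Andreis, König, Langhammer and Patterson [2] represented the histories as a Gibbs process. They deduced large deviations and a small-time law of large numbers.

### 1.3 New results

A *history tree* $\xi$ is a finite planar binary tree whose nodes carry a type in $E$ and a birth time in $[0,T]$. Leaves are born at time $0$, and every other node is born strictly after its two children. A node is *alive* from its birth until its parent is born; the root stays alive through time $T$. We use the following notation:

- $\xi_s$ is the counting measure of the types alive at time $s$;
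- $x(\xi)$ and $b(\xi)$ are the type and birth time of the root;
- $\ell(\xi)$ is the number of leaves, and $\Phi(\xi)=\langle\varphi,\xi_0\rangle\ge\ell(\xi)$.

Order each merging pair by a fair coin. The histories of the particles present at time $T$ then form a point process $\Pi$ of trees, and $\mu^N_t=N^{-1}\int\xi_t\,\Pi(d\xi)$.

Fix a strong solution $\mu$ and let $\lambda_s(x)=\int k(x,y)\mu_s(dy)$. Define a $\sigma$-finite measure $M$ on trees recursively. On one-leaf trees it is $\mu_0$. On trees with root $(s,z)$ and subtrees $\xi',\xi''$ it is
$$\tfrac12\,1\{s>b(\xi')\vee b(\xi'')\}\,ds\,K(x(\xi'),x(\xi''),dz)\,M(d\xi')M(d\xi'').$$
Set
$$\nu_t(d\xi)=1\{b(\xi)\le t\}\,e^{-\int_0^t\langle\lambda_s,\xi_s\rangle ds}M(d\xi),\qquad \nu=\nu_T,$$
$$R(\xi,\eta)=\int_0^T\langle k,\xi_s\otimes\eta_s\rangle\,ds,\qquad W_N(F)=N^{-1/2}\langle F,\Pi-N\nu\rangle .$$
We also write $R$ for the integral operator on $L^2(\nu)$ with this kernel. For a function $f$ and a time $t$, let $(f_s)_{s\le t}$ be the solution, constructed in Section 2, of the backward linearised equation
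$$\partial_sf_s(x)=-\int\Delta f_s\,K(x,y,dz)\mu_s(dy),\qquad f_t=f.\tag{1}$$

**Theorem 1.** *Assume (H), and let $\mu$ be a strong solution on $[0,T]$ with $\mu_0(E)=1$. Let the initial particles be either (P) a Poisson process of intensity $N\mu_0$, or (I) $N$ independent samples from $\mu_0$.*

*(a) In case (P), the law of $\Pi$ and the law of a Poisson process of intensity $N\nu$ are mutually contiguous. In case (I), the same holds with the Poisson process conditioned to have $N$ leaves in total.*

*(b) The operator $I+R$ is positive and invertible. The field $(W_N(F))_{F\in L^2(\nu)}$ converges in finite-dimensional distributions to a centred Gaussian field. In case (P) its covariance is*
$$\mathcal C(F,F')=(F,(I+R)^{-1}F')_{L^2(\nu)}.$$
*In case (I) it is $\mathcal C(F,F')-\mathcal C(F,\ell)\,\mathcal C(F',\ell)$.*

*(c) In particular, the variables $\sqrt N\langle f,\mu^N_t-\mu_t\rangle$, for $t\le T$ and measurable $f$ with $f/\varphi$ bounded, are jointly asymptotically centred Gaussian. For $(f,t)$ and $(g,r)$ with $r\le t$, the covariance in case (P) is*
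$$\langle f_0g_0,\mu_0\rangle+\frac12\int_0^r\!\!\int\Delta f_s\,\Delta g_s\,K\mu_s\mu_s\,ds.\tag{2}$$
*In case (I), subtract $\langle f_0,\mu_0\rangle\langle g_0,\mu_0\rangle$.*

*(d) For bounded measurable $f$ and measurable $\chi:E\to\mathbb R$, the field*
$$(t,u)\mapsto\sqrt N\langle f1_{\{\chi\le u\}},\mu^N_t-\mu_t\rangle$$
*converges in law in $\ell^\infty([0,T]\times(-\infty,\infty])$.*

Case (I) includes the classical monodisperse start. Formula (2) is the covariance of the Ornstein–Uhlenbeck process of [9]. Part (d) with $u=\infty$ is the functional CLT. With $f=1$ and $\chi$ the mass, it is a Kolmogorov–Smirnov theorem, uniform in time.

**Theorem 2.** *Let $q\ge1$ and $p\ge3q+1$, and assume (H). Let $\mu_0^N=\rho_0$ be any deterministic configuration with $\|\rho_0\|_p\le a$, from which there is a strong solution $\rho$ with $\sup_{t\le T}\|\rho_t\|_2\le a$. For $1\le j\le d$, let $t_j\le T$ and let $f^j$ be measurable with $|f^j|\le\varphi^q$. Put*
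$$Y^j=\sqrt N\langle f^j,\mu^N_{t_j}-\rho_{t_j}\rangle,\qquad \Sigma^{ij}=\frac12\int_0^{t_i\wedge t_j}\!\!\int\Delta f^i_s\,\Delta f^j_s\,K\rho_s\rho_s\,ds,$$
*where (1) is solved along $\rho$. Then, for $h\in C_b^3(\mathbb R^d)$ and a standard Gaussian vector $Z$,*
$$|\mathbb Eh(Y)-\mathbb Eh(\Sigma^{1/2}Z)|\le C\|h\|_{C^3}N^{-1/2}.$$
*If $q=1$ and $p\ge5$, then also $|\mathbb E\langle f^j,\mu^N_{t_j}-\rho_{t_j}\rangle|\le C/N$. The constant $C$ depends only on $p,q,a,T,d$.*

Theorem 2 centres at the solution started from the actual configuration, so it needs no hypothesis on initial fluctuations. Section 7 shows that the moment condition in Theorem 1, the time range in Theorem 1(a), and both rates are sharp. We make no claim beyond blow-up, and we prove functional convergence only in cases (P) and (I).

**Method.** Proving a CLT by a change of measure and symmetric statistics goes back to Sznitman [15] and Shiga–Tanaka [13], building on [6]. We apply this idea to the Gibbs representation of [2]. The main new step is an exact determinant identity (Proposition 5), which replaces all uniform integrability estimates. For Theorem 2 we differentiate the flow, as in [9], and add a localisation and an energy identity.

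## 2. The tagged cluster

In Sections 2–5 we assume the hypotheses of Theorem 1. Note that $\langle\varphi,\xi_s\rangle\le\Phi(\xi)$ for all $s$, for $M$-a.e. $\xi$.

Let $X$ jump from $x$ to $dz$ at rate $\int K(x,y,dz)\mu_s(dy)$. Its total rate $\lambda_s(x)$ is at most $C\varphi(x)$, and its generator applied to $\varphi$ is at most $\|\mu_s\|_2\varphi$. Hence $X$ does not explode, and its transition kernel satisfies $P_{s,t}\varphi\le C\varphi$.

Put $k_sf(x)=\int k(x,y)f(y)\mu_s(dy)$, so that $k_s\varphi\le C\varphi$. For $|f|\le C\varphi$, Picard iteration gives a unique solution with $|f_s|\le C\varphi$ of
$$f_s=P_{s,t}f-\int_s^tP_{s,u}k_uf_u\,du.\tag{3}$$
Conditioning on the first jump of $X$ shows that it satisfies (1). If $\sup_s\|\mu_s\|_{q+1}<\infty$, the same construction works with $\varphi^q$ in place of $\varphi$.

**Lemma 3.** *The image of $\nu_t$ under $\xi\mapsto x(\xi)$ is $\mu_t$. For $s\le t$ and $f,g\ge0$,*
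$$\int\langle g,\xi_s\rangle f(x(\xi))\,\nu_t(d\xi)=\langle gP_{s,t}f,\mu_s\rangle.\tag{4}$$
*For $s\le r$,*
$$\int\xi_s(dx)\xi_r(dy)\,\nu(d\xi)=\mu_s(dx)P_{s,r}(x,dy)+\Gamma_{s,r}(x,y)\mu_s(dx)\mu_r(dy),\tag{5}$$
*where*
$$\Gamma_{s,r}(x,y)=\int_{s\vee r}^Tdu\int P_{s,u}(x,dx')P_{r,u}(y,dy')\,k(x',y').$$
*When $s=r$, the second term of (5) counts the pairs of distinct nodes. Finally, $\sup_t\langle\Phi^2,\nu_t\rangle<\infty$.*

*Proof.* Let $\pi_t$ be the image measure, and let $Q^+(\pi)(dz)=\frac12\int K(x,y,dz)\pi(dx)\pi(dy)$. The recursion for $M$ gives
$$\pi_t=e^{-\int_0^t\lambda_u du}\mu_0+\int_0^te^{-\int_s^t\lambda_udu}\,Q^+(\pi_s)\,ds.$$
By variation of constants, $\mu$ satisfies the same equation. Induction on the height of the trees gives $\pi_t\le\mu_t$.

Let $\delta=\mu-\pi$. Since $0\le\mu\otimes\mu-\pi\otimes\pi\le\delta\otimes\mu+\mu\otimes\delta$,
$$\langle\varphi,\delta_t\rangle+\int_0^t\langle\lambda_s\varphi,\delta_s\rangle ds\le\int_0^t\!\!\int(\varphi(x)+\varphi(y))\,k(x,y)\,\delta_s(dx)\mu_s(dy)\,ds .$$
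The integral on the left is finite and cancels the $\varphi(x)$ term on the right. What remains is at most $\int_0^t\|\mu_s\|_2\langle\varphi,\delta_s\rangle ds$. Gronwall's lemma gives $\delta=0$.

We can therefore enrich $X$ as follows. At time $u$ it absorbs a tree $\eta$ and takes the type $z$ at rate $K(X_{u-},x(\eta),dz)\nu_u(d\eta)$. The tree is attached on a side chosen by a fair coin.

Now take a tree with $b(\xi)\le t$ and a marked node alive at time $s$, and cut it along the path from that node to the root. This gives the subtree $\eta_0$ at the marked node, times $s<u_1<\dots<u_n\le t$, attached trees $\eta_i$ with their sides, and successive types $z_i$, with $z_0=x(\eta_0)$. In these coordinates $\nu_t$ is
$$\nu_s(d\eta_0)\;e^{-\int_s^t\lambda_u(X_u)du}\prod_{i=1}^n\tfrac12\,du_i\,K(z_{i-1},x(\eta_i),dz_i)\,\nu_{u_i}(d\eta_i),$$
where $X_u$ is the type on the path at time $u$. As there is no explosion, this is $\nu_s(d\eta_0)$ times the law of the enriched process. This proves (4).

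For (5), mark a node alive at time $s$. A node alive at time $r$ either lies on the marked path, which gives the first term, or lies in a tree absorbed after time $r$. Given $X_s=x$, the expected sum of $g$ over nodes of the second kind is
$$\int_r^Tdu\int P_{s,u}(x,dx')\int k(x',x(\eta))\langle g,\eta_r\rangle\,\nu_u(d\eta).$$
Applying (4) gives the second term.

Since $\Gamma_{s,r}(x,y)\le C\varphi(x)\varphi(y)$, formula (5) with $s=r=0$ bounds $\langle\Phi^2,\nu\rangle$. The same bound holds with $T$ replaced by $t$. ∎

Consequently $\int\xi_s\,\nu(d\xi)=\mu_s$, and
$$R1(\xi)=\int_0^T\langle\lambda_s,\xi_s\rangle ds,\qquad \tfrac12\langle R,\nu\otimes\nu\rangle=\mu_0(E)-\mu_T(E).\tag{6}$$
Also $R(\xi,\eta)\le T\Phi(\xi)\Phi(\eta)$, so $R$ is a self-adjoint Hilbert–Schmidt operator.

**Lemma 4 (energy identity).** *If $f_s,g_s$ solve the differential equation in (1) on $[0,r]$ and are bounded by $C\varphi$, then*
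$$\langle f_rg_r,\mu_r\rangle-\int_0^r\langle g_sk_sf_s,\mu_s\rangle ds=\langle f_0g_0,\mu_0\rangle+\frac12\int_0^r\!\!\int\Delta f_s\Delta g_s\,K\mu_s\mu_s\,ds,$$
*and the last integral converges absolutely.*

*Proof.* By Cauchy–Schwarz and polarisation we may take $g=f$. Define $\vartheta$ by $\vartheta(0)=\vartheta'(0)=0$ and $\vartheta''=2\cdot1_{[-n,n]}$. Then $|\vartheta(f_s)|\le C_n\varphi$ and $|\partial_s\vartheta(f_s)|\le C_n\varphi^2$, so the product rule applies to $\langle\vartheta(f_s),\mu_s\rangle$.

With $a=f_s(x)$, $b=f_s(y)$, $c=f_s(z)$, its derivative is the integral against $\frac12K\mu_s\mu_s$ of
$$[\vartheta(c)-\vartheta(a+b)-\vartheta'(a+b)\Delta f_s]+[\vartheta(a+b)-\vartheta(a)-\vartheta(b)]+[\vartheta'(a+b)-\vartheta'(a)-\vartheta'(b)]\Delta f_s .$$
Let $n\to\infty$. The first term is nonnegative and increases to $(\Delta f_s)^2$. The second tends to $2ab$ and is bounded by $2|ab|$. The third tends to $0$ and is bounded by $4(|a|\wedge|b|)|\Delta f_s|\le C\varphi(x)\varphi(y)$. Integrate in $s$ and use monotone and dominated convergence. ∎

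## 3. The determinant identity

Let $V(\xi)$ be the integral over $s\in[0,T]$ of the sum of $k$ over unordered pairs of distinct nodes of $\xi$ alive at time $s$. Then $V\le T\Phi^2$, so $V\in L^1(\nu)$.

We use four standard properties of the Carleman determinant of Hilbert–Schmidt operators [14, Ch. 9]:

- $\det_2(I+A)=\prod_j(1+a_j)e^{-a_j}$, where the $a_j$ are the eigenvalues of $A$;
- $z\mapsto\det_2(I+zA)$ is entire;
- near $z=0$ it equals $\exp\sum_{n\ge2}(-1)^{n+1}z^n\operatorname{tr}(A^n)/n$;
- $\det_2((I+A)(I+B))=\det_2(I+A)\det_2(I+B)\,e^{-\operatorname{tr}AB}$.

**Proposition 5.** $\det_2(I+R)=e^{-2\langle V,\nu\rangle}$.

*Proof.* **Factorisation.** Let $m(ds,dx)=ds\,\mu_s(dx)$. Let $\mathcal B$ be the space of measurable functions $\psi_s(x)$ bounded by a multiple of $\varphi(x)$. Define $J:\mathcal B\to L^2(\nu)$ and $\kappa:L^2(\nu)\to\mathcal B$ by
$$J\psi(\xi)=\int_0^T\langle\psi_s,\xi_s\rangle ds,\qquad(\kappa F)_s(x)=\int\langle k(x,\cdot),\xi_s\rangle F(\xi)\,\nu(d\xi).$$
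Then $R=J\kappa$. On $\mathcal B$ define
$$(G\psi)_s=\int_s^TP_{s,u}\psi_u\,du,\qquad(A\psi)_s=k_s(G\psi)_s,$$
$$(B\psi)_s(x)=\int_0^s\langle\psi_r\,P_{r,s}[k(x,\cdot)],\mu_r\rangle\,dr.$$
Integrating (5) over the second time variable, separately above and below $s$, gives
$$\int\langle g,\xi_s\rangle J\psi(\xi)\,\nu(d\xi)=\langle g\,(G(I+B)\psi)_s,\mu_s\rangle+\int_0^s\langle\psi_rP_{r,s}g,\mu_r\rangle dr.\tag{7}$$
Here the term $GB\psi$ comes from $\Gamma$. Taking $g=k(x,\cdot)$ yields $\kappa J=A+AB+B$, that is,
$$I+\kappa J=(I+A)(I+B).\tag{8}$$

**The factors are Hilbert–Schmidt on $L^2(m)$.** The kernel of $B$ with respect to $m$ is
$$B((s,x),(r,y))=1_{\{r<s\}}P_{r,s}[k(x,\cdot)](y)\le C\varphi(x)\varphi(y).$$
Disintegrate $du\,\nu_u(d\xi)$ over $(u,x(\xi))$, whose distribution is $m$. By (4), the kernel of $A$ is a conditional expectation:
$$A((s,x),(u,z))=1_{\{s<u\}}\,\nu_u\big[\langle k(x,\cdot),\xi_s\rangle\mid x(\xi)=z\big]\le\varphi(x)\,\nu_u[\Phi\mid x(\xi)=z].$$
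Both kernels are in $L^2(m\otimes m)$, the second by Jensen's inequality and Lemma 3.

Each kernel is strictly triangular in time. Hence $\operatorname{tr}A^n=\operatorname{tr}B^n=0$ for $n\ge2$, and $\det_2(I+A)=\det_2(I+B)=1$. By Lemma 3,
$$\operatorname{tr}AB=\int_0^T\!\!\int k(x,y)\Gamma_{s,s}(x,y)\,\mu_s(dx)\mu_s(dy)\,ds=2\langle V,\nu\rangle .$$
Thus $H=A+B+AB$ satisfies $\det_2(I+H)=e^{-2\langle V,\nu\rangle}$.

**Comparison of $H$ and $R$.** Disintegrate
$$\nu(d\xi)\,dr\,\xi_r(dy)=m(dr,dy)\,\varpi_{r,y}(d\xi).$$
Since $H=\kappa J$ on $\mathcal B$, its kernel is a.e. equal to $\int\langle k(x,\cdot),\xi_s\rangle\,\varpi_{r,y}(d\xi)$. For $n\ge2$, write
$$\operatorname{tr}R^n=\int\prod_{i\in\mathbb Z/n}R(\xi^i,\xi^{i+1})\,\nu(d\xi^i)$$
and substitute $R(\xi,\eta)=\int ds\,\xi_s(dx)\langle k(x,\cdot),\eta_s\rangle$. All terms are nonnegative, so Tonelli's theorem and the disintegration give $\operatorname{tr}R^n=\operatorname{tr}H^n$. The entire functions $\det_2(I+zR)$ and $\det_2(I+zH)$ therefore coincide. ∎

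## 4. Proof of Theorem 1(a) and (b)

We use Le Cam's first and third lemmas [16, Ch. 6] in the following form. Suppose that $L_N=d\mathbb P_N/d\mathbb Q_N$ and $(Y_N,L_N)\Rightarrow(Y,L)$ under $\mathbb Q_N$, with $L>0$ and $\mathbb EL=1$. Then the two sequences are mutually contiguous, and under $\mathbb P_N$ the law of $Y_N$ converges to the law of $Y$ tilted by $L$.

### 4.1 The likelihood ratio

Let $\mathbb P_N$ be the law of $\Pi$ in case (P), and let $\mathbb Q_N$ be the Poisson law of intensity $N\nu$. On configurations of $n$ trees, listed in random order, $\mathbb P_N$ is
$$e^{-N}\frac{N^n}{n!}\exp\Big(-\frac1N\sum_{i<j}R(\xi^i,\xi^j)-\frac1N\sum_iV(\xi^i)\Big)\prod_iM(d\xi^i).\tag{9}$$
This is the representation of [2], and we recall the argument. A start with $l$ labelled particles has weight $e^{-N}N^l\mu_0^{\otimes l}/l!$. Each of the $l-n$ ordered mergers contributes $K\,ds/(2N)$. The holding times contribute the exponential of minus the integrated total rate, which is the exponential in (9). Summing over the $l!$ labellings of the leaves and ordering the $n$ trees at random gives (9).

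For symmetric $h\in L^2(\nu\otimes\nu)$, define the compensated double integral
$$U_N(h)=\frac1N\sum_{i\ne j}h(\xi^i,\xi^j)-2\langle h,\Pi\otimes\nu\rangle+N\langle h,\nu\otimes\nu\rangle .$$
By (6), $\nu=e^{-R1}M$, and its total mass is $\mu_T(E)=1-\frac12\langle R,\nu\otimes\nu\rangle$. Dividing (9) by the Poisson weights gives
$$L_N=\frac{d\mathbb P_N}{d\mathbb Q_N}=\exp\Big(-\frac12U_N(R)-\frac1N\langle V,\Pi\rangle\Big).$$

### 4.2 Case (P)

Under $\mathbb Q_N$ we have the Poisson isometries [10, Ch. 12]
$$\mathbb EW_N(F)^2=\|F\|_{L^2}^2,\qquad\mathbb EU_N(h)^2=2\|h\|_{L^2}^2.\tag{10}$$
Moreover, $W_N$ converges in finite-dimensional distributions to the isonormal process $W$ on $L^2(\nu)$, and $N^{-1}\langle F,\Pi\rangle\to\langle F,\nu\rangle$ in probability for $F\in L^1(\nu)$.

Let $(e_j)$ be an orthonormal eigenbasis of $R$, with eigenvalues $r_j$. We have
$$U_N(e_j\otimes e_j)=W_N(e_j)^2-N^{-1}\langle e_j^2,\Pi\rangle.$$
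Truncate the expansion $R=\sum r_je_j\otimes e_j$ and bound the remainder by (10). This gives $(W_N,L_N)\Rightarrow(W,L)$, where
$$L=\exp\Big(-\frac12\sum_jr_j(W(e_j)^2-1)-\langle V,\nu\rangle\Big)>0.\tag{11}$$

By Fatou's lemma, $\mathbb EL\le1$. Hence every $r_j>-1$, since otherwise one of the independent factors in (11) would have infinite mean. As $R$ is compact, $I+R$ is positive and invertible.

Since $\sum r_j^2<\infty$, the partial products of the factors with $|r_j|<1/4$ are bounded in $L^2$. We may therefore take expectations factor by factor, and Proposition 5 gives
$$\mathbb EL=e^{-\langle V,\nu\rangle}\prod_j(1+r_j)^{-1/2}e^{r_j/2}=e^{-\langle V,\nu\rangle}\det{}_2(I+R)^{-1/2}=1.$$
After tilting by $L$, the $W(e_j)$ are independent centred Gaussians with variances $(1+r_j)^{-1}$. Le Cam's lemmas now give (a) and (b) in case (P).

The total number of leaves $\mathcal N=\langle\ell,\Pi\rangle$ is Poisson with mean $N$ under $\mathbb P_N$, and $\langle\ell,\nu\rangle=1$. Hence $\mathcal C(\ell,\ell)=1$.

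### 4.3 Case (I)

The law of $\Pi$ is now $\mathbb P_N^c=\mathbb P_N(\cdot\mid\mathcal N=N)$. Let $\mathbb Q^c_N=\mathbb Q_N(\cdot\mid\mathcal N=N)$. Put $v=\|\ell\|_{L^2}^2$, $e=\ell/\sqrt v$, and
$$F^\circ=F-(F,e)e,\qquad W^z(F)=W(F^\circ)+z(F,e).$$
Let $L^z$ be (11) with $W^z$ in place of $W$.

**Linear statistics.** We use the classical Fourier method for conditioning (see [7]):
$$\sqrt N\,\mathbb E_{\mathbb Q_N}[e^{iW_N(F)};\mathcal N=N]=\frac1{2\pi}\int_{|u|\le\pi\sqrt N}\mathbb E_{\mathbb Q_N}e^{iW_N(F+u\ell)}du .$$
For $|\theta|\le\pi$ we have $1-\cos(\theta+\alpha)\ge\theta^2/\pi^2-\alpha^2/2$. Keeping only one-leaf trees in the Poisson characteristic function, we see that the integrand has modulus at most
$$\exp\big(\|F\|_{L^2}^2/2-\nu(\ell=1)\,u^2/\pi^2\big).$$
Since $\nu(\ell=1)>0$, dominated convergence gives the limit $(2\pi v)^{-1/2}e^{-\|F^\circ\|^2/2}$. Thus $\mathbb Q_N(\mathcal N=N)\sim(2\pi vN)^{-1/2}$, and $W_N\Rightarrow W^0$ under $\mathbb Q^c_N$. By Stirling's formula,
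$$d\mathbb P^c_N/d\mathbb Q^c_N=(v^{-1/2}+o(1))\,L_N .\tag{12}$$

**Quadratic statistics.** Split $\Pi$ under $\mathbb Q_N$ into three independent Poisson processes of intensity $N\nu/3$. By the Fourier bound above, the number of leaves in one part takes any given value with probability at most $CN^{-1/2}$. Hence, if $Y\ge0$ depends on at most two parts,
$$\mathbb E[Y\mid\mathcal N=N]\le C\,\mathbb EY.\tag{13}$$
Now $U_N(h)$ is a sum of six compensated double integrals, each involving at most two parts. So $\mathbb EU_N(h)^2\le C\|h\|^2_{L^2}$ under $\mathbb Q_N^c$. The law of large numbers also transfers, part by part. The truncation argument of Section 4.2 therefore gives $(W_N,L_N)\Rightarrow(W^0,L^0)$ under $\mathbb Q_N^c$.

**The tilted limit.** Let $\mathcal G$ be the centred Gaussian field with covariance $\mathcal C$; it is $W$ tilted by $L$. The variable $\mathcal G(e)$ has variance $1/v$. Conditioning on $W(e)=z$ gives, for a.e. $z$,
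$$e^{-z^2/2}\,\mathbb E[L^ze^{iW^z(F)}]=\sqrt v\,e^{-vz^2/2}\,\mathbb E[e^{i\mathcal G(F)}\mid\mathcal G(e)=z].\tag{14}$$
The right side is continuous in $z$. On the left,
$$L^z=L^0\exp\big(-zW^0(Re)-z^2(Re,e)/2\big).$$
The Laplace transform $\mathbb E[L^0e^{-zW^0(Re)}]$ is finite for a.e. $z$, hence for all $z$. So the left side of (14) is also continuous, by dominated convergence, and (14) holds at $z=0$.

It follows that $v^{-1/2}L^0$ has mean one and tilts $W^0$ into $\mathcal G$ conditioned on $\mathcal G(\ell)=0$. By (12) and Le Cam's lemmas, (a) and (b) hold in case (I). ∎

## 5. Proof of Theorem 1(c) and (d)

**(c)** The functions $F=\langle f,\xi_t\rangle$ and $F'=\langle g,\xi_r\rangle$ are bounded by $C\Phi$, so they lie in $L^2(\nu)$. Also $W_N(F)=\sqrt N\langle f,\mu_t^N-\mu_t\rangle$. It remains to identify the covariance. The joint limit law does not depend on the horizon, so we take $T=t$.

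Let $\alpha_s=k_sf_s$. By (3), $f_s=P_{s,T}f-(G\alpha)_s$. Then (4) gives
$$(\kappa F)_s=k_sP_{s,T}f=((I+A)\alpha)_s.$$
The Volterra equation $(I+B)\psi=\alpha$ has a solution in $\mathcal B$, by iteration. By (8),
$$(I+R)J\psi=J(I+A)(I+B)\psi=J\kappa F=RF.$$
Hence $(I+R)^{-1}F=F-J\psi$. Formulas (4) and (7) now give
$$\mathcal C(F',F)=\langle gf_r,\mu_r\rangle-\int_0^r\langle\psi_sP_{s,r}g,\mu_s\rangle ds.$$

Extend $g_s$ by zero for $s>r$. The adjoint of $B$ in $L^2(m)$ is $(B^*g)_s=\int_s^TP_{s,u}k_ug_u\,du$. So (3) reads $1_{\{s\le r\}}P_{s,r}g=((I+B^*)g_\cdot)_s$. The last integral therefore equals
$$((I+B)\psi,g_\cdot)_{L^2(m)}=\int_0^r\langle g_sk_sf_s,\mu_s\rangle ds,$$
and Lemma 4 gives (2). Taking $r=0$ and $g=1$ gives $\mathcal C(F,\ell)=\langle f_0,\mu_0\rangle$, which settles case (I).

**(d)** We may assume $f\ge0$. Let $\gamma_\xi^+$ be the measure on $[0,T]\times\mathbb R$ that, for each node of type $x$, puts mass $f(x)$ at (birth time, $\chi(x)$). Define $\gamma^-_\xi$ in the same way from the non-root nodes and their death times. Then
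$$\langle f1_{\{\chi\le u\}},\xi_t\rangle=(\gamma^+_\xi-\gamma^-_\xi)([0,t]\times(-\infty,u]).$$
Both measures have mass at most $2\|f\|_\infty\ell(\xi)$. So for sets $O\subset O'$,
$$\|\gamma^\pm(O')-\gamma^\pm(O)\|_{L^2(\nu)}^2\le\bar\gamma^\pm(O'\setminus O),\qquad\bar\gamma^\pm=2\|f\|_\infty\int\ell(\xi)\gamma^\pm_\xi\,\nu(d\xi).$$
The measures $\bar\gamma^\pm$ are finite because $\ell\in L^2(\nu)$. Let $\mathcal F$ be the class of functions $\gamma^\pm(O)$, with $O$ a quadrant as above. Cutting at quantiles of the marginals of $\bar\gamma^\pm$ covers $\mathcal F$ by at most $C\varepsilon^{-4}$ brackets of $L^2(\nu)$-size $\varepsilon$.

Under $\mathbb Q_N$, $\Pi$ is a sum of $N$ independent Poisson processes of intensity $\nu$. A class with finite $L^2$ bracketing integral is Donsker [16, Thm 19.5]. Hence, for every sequence $\varepsilon_N\to0$,
$$\sup\{|W_N(F-F')|:F,F'\in\mathcal F,\ \|F-F'\|_{L^2}<\varepsilon_N\}\to0\quad\text{in probability}.$$
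This supremum is measurable, by right-continuity in $(t,u)$. The same statement holds for each of the three parts in Section 4.3, hence under $\mathbb Q_N^c$ by (13). By (a), it holds under $\mathbb P_N$ and $\mathbb P^c_N$. Together with (b) and the total boundedness of $\mathcal F$, this proves (d). ∎

## 6. Proof of Theorem 2

Put $a_1=aT+1$ and $\omega=\varphi(x)+\varphi(y)$. Both assertions are trivial for bounded $N$, so we take $N$ large.

In Steps 1–4 we assume that $\varphi$ is bounded. We use only the bounds $\|\rho_0\|_p\le a$ and $\int_0^T\|\rho_t\|_2dt\le a_1$, and no constant depends on $\sup\varphi$. In this case $Q$ is a bounded bilinear map on finite signed measures. Its flow $S_u$ is global on positive measures and smooth in the initial value. The derivatives $D^nS_u$ are given by integral kernels.

### Step 1. Derivatives of the flow

Let $\Omega(s,\mu)=\int_0^{T-s}\|S_u\mu\|_2\,du$, and call $(s,\mu)$ *good* if $\Omega(s,\mu)\le a_1+2$. The symbols $\lesssim$ and $O(\cdot)$ hide a factor $C(1+\|\mu\|_p)^C$.

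Let $(s,\mu)$ be good, and let $\pi_u=S_u\mu$ for $u\le T-s$. The inequality
$$(\alpha+\beta)^p-\alpha^p-\beta^p\le C(\alpha^{p-1}\beta+\alpha\beta^{p-1})\tag{15}$$
gives $\frac d{du}\|\pi\|_p\le C\|\pi\|_2\|\pi\|_p$. Hence $\|\pi_u\|_p\le C\|\mu\|_p$.

Suppose $\dot\eta=2Q(\pi,\eta)$. As in [11], we keep the sign of the loss term that multiplies $\eta$ and bound the other two terms in absolute value. For $r\ge1$ this gives
$$\begin{aligned}\frac{d^+}{du}\|\eta\|_r&\le\int k(x,y)[\omega^r-\varphi(x)^r+\varphi(y)^r]\,|\eta|(dx)\pi(dy)\\&\le C(\|\pi\|_2\|\eta\|_r+\|\pi\|_{r+1}\|\eta\|_1).\end{aligned}\tag{16}$$
Apply Gronwall's lemma first for $r=1$ and then for general $r$. The linearised propagator has norm $\lesssim1$ in $\|\cdot\|_r$ for $1\le r\le p-1$.

For $n\ge2$, $D^nS_u$ solves the linearised equation with zero initial value and with sources of the form $Q(D^jS_u,D^{n-j}S_u)$, $1\le j<n$. Moreover,
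$$\|Q(\eta,\eta')\|_r\le C(\|\eta\|_{r+1}\|\eta'\|_1+\|\eta\|_1\|\eta'\|_{r+1}).$$
Duhamel's formula and induction give, for $1\le n\le3$, $r\ge1$ and $r+n\le p$,
$$\|D^nS_u(\mu)[\delta_{x_1},\dots,\delta_{x_n}]\|_r\lesssim w_r(x_1,\dots,x_n):=\prod_i\varphi(x_i)\Big(\sum_i\varphi(x_i)\Big)^{r+n-2}.\tag{17}$$

Say that a functional $\Psi(s,\mu)$ has *order $r$* if $|D^n\Psi[\delta_{x_1},\dots,\delta_{x_n}]|\lesssim w_r$ for $n=1,2$ at good points. By (17) and the chain rule, if $\Psi$ has order $r\le p-2$, then so does $(s,\mu)\mapsto\Psi(u,S_{u-s}\mu)$, uniformly in $u\ge s$.

In particular, $\Omega$ has order $2$, and $v^j(s,\mu)=\langle f^j,S_{t_j-s}\mu\rangle$ has order $q$ for $s\le t_j$.

### Step 2. The remaining covariance

Let $g^j(s,\mu;x)=Dv^j(s,\mu)[\delta_x]$ for $s\le t_j$, and let $g^j=0$ for $s>t_j$. By duality, $g^j$ solves (1) along every solution of Smoluchowski's equation. Define the positive semidefinite matrices
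$$\Theta^{ij}(s,\mu)=\frac12\int\Delta g^i\Delta g^j\,K\mu\mu,\qquad\sigma(s,\mu)=\int_s^T\Theta(u,S_{u-s}\mu)\,du .$$
Then $\sigma(0,\rho_0)=\Sigma$. We claim that $\sigma$ has order $2q$.

For $s\le t=t_i\wedge t_j$, Lemma 4 gives
$$\sigma^{ij}(s,\mu)=\Psi_1(t,S_{t-s}\mu)-\Psi_1(s,\mu)-\int_s^t\Psi_2(u,S_{u-s}\mu)\,du,$$
where $\Psi_1=\langle g^ig^j,\mu\rangle$ and $\Psi_2=\langle k,g^i\mu\otimes g^j\mu\rangle$. By (17), each $g=g^j$ satisfies
$$|g(x)|\lesssim\varphi(x)^q,\qquad|Dg(x)[\delta_y]|\lesssim w_q(x,y),\qquad|D^2g(x)[\delta_y,\delta_{y'}]|\lesssim w_q(x,y,y').$$
Leibniz's rule shows that $\Psi_1$ has order $2q$; the $\mu$-integrals that occur involve moments up to $2q+2\le p$. Using moments up to $q+3\le p$, it also gives
$$\|g\mu\|_1\lesssim1,\qquad\|D(g\mu)[\delta_y]\|_1\lesssim\varphi(y)^{q+1},\qquad\|D^2(g\mu)[\delta_y,\delta_{y'}]\|_1\lesssim w_{q+1}(y,y').$$
Since $|\langle k,\eta\otimes\eta'\rangle|\le\|\eta\|_1\|\eta'\|_1$, the functional $\Psi_2$ has order $2q$ too. The claim follows from Step 1.

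With $\mathcal D\Psi=\partial_s\Psi+D\Psi[Q(\mu,\mu)]$, the flow property gives
$$\mathcal Dv^j=0,\qquad\mathcal D\Omega=-\|\mu\|_2,\qquad\mathcal D\sigma=-\Theta.\tag{18}$$

### Step 3. Localisation

The process jumps from $\mu$ to $\mu+\theta/N$, where $\theta=\delta_z-\delta_x-\delta_y$, at rate
$$\tfrac N2K(x,y,dz)\big(\mu(dx)\mu(dy)-N^{-1}\mu(dx)\delta_x(dy)\big).\tag{19}$$
Every particle satisfies $\varphi\le(N\|\mu\|_p)^{1/p}$. Since $p\ge4$, it follows that
$$\|\mu\|_{p+1}\lesssim N^{1/4}.\tag{20}$$

Let $\Lambda_s=\int_0^s\|\mu^N_u\|_2du+\Omega(s,\mu^N_s)$, so that $\Lambda_0\le a_1$. Let $\tau$ be the first time at which $\Lambda_s>a_1+1$ or $\|\mu_s^N\|_p>N^\varepsilon$.

Before $\tau$, every possible jump segment $[\mu,\mu+\theta/N]$ consists of good points, if $\varepsilon$ is a small enough constant. Indeed, $\Omega\le a_1+1$ at its start, and $\|\cdot\|_p\le2^pN^\varepsilon$ along it. As long as it stays good, the derivative of $\Omega$ along it is at most
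$$CN^{C\varepsilon}\omega^2/N\le CN^{C\varepsilon+(1+\varepsilon)/2-1}<1.$$
So Taylor's formula applies. Before $\tau$, the jump of a functional $\Psi$ of order $r$ is $O(N^{-1}\omega^r)$, and it equals
$$N^{-1}D\Psi[\theta]+O(N^{-2}\omega^{r+2}).\tag{21}$$
By (19), the drift of $\Psi(s,\mu^N_s)$ is then $\mathcal D\Psi+O(N^{-1}\|\mu\|_{r+3})$.

A jump multiplies $\|\mu\|_p$ by at most $2^p$. Together with (15), this shows that
$$\exp\Big(-C_n\int_0^s\|\mu_u^N\|_2du\Big)\|\mu^N_s\|_p^n$$
is a supermartingale for each $n\ge1$ and suitable $C_n$. Hence
$$\sup_{s\le T}\mathbb E\|\mu^N_{s\wedge\tau}\|_p^n\le C_n'.\tag{22}$$
In particular, the factors hidden in $O(\cdot)$ have bounded expectations before $\tau$.

By (18) and (21), the drift of $\Lambda$ and the rate of its predictable quadratic variation are both $O(N^{-1}\|\mu\|_5)$. Apply Markov's inequality to the drift and Chebyshev's inequality to the martingale part. Apply (22) with $n\varepsilon\ge1$ to the other stopping condition. Using (20), we obtain
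$$\mathbb P(\tau\le T)\le CN^{-3/4},\qquad\text{and}\quad\mathbb P(\tau\le T)\le C/N\ \text{ if }p\ge5.\tag{23}$$

Suppose $q=1$ and $p\ge5$. Then $v^j(s,\mu_s^N)$ has drift $O(N^{-1})$ before $\tau$, and it is always bounded by $\|\rho_0\|_1\le a$. With (23), this proves the bias estimate.

### Step 4. Gaussian interpolation

Assume $\|h\|_{C^3}\le1$. For positive semidefinite $\sigma$, let $\mathcal U(y,\sigma)=\mathbb Eh(y+\sigma^{1/2}Z)$. If $\sigma+\beta$ is also positive semidefinite, Gaussian interpolation gives
$$\mathcal U(y,\sigma+\beta)-\mathcal U(y,\sigma)=\frac12\int_0^1\beta:\nabla^2\mathcal U(y,\sigma+r\beta)\,dr .$$
The matrix square root is $\frac12$-Hölder on the positive semidefinite cone. Therefore
$$\mathcal U(y+\alpha,\sigma+\beta)-\mathcal U(y,\sigma)=\alpha\cdot\nabla\mathcal U+\tfrac12(\alpha\otimes\alpha+\beta):\nabla^2\mathcal U+O(|\alpha|^3+|\beta|^{3/2}).$$

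Put $Y^j_s=\sqrt N\big(v^j(s\wedge t_j,\mu^N_{s\wedge t_j})-v^j(0,\rho_0)\big)$. The process $\mathcal U(Y_s,\sigma(s,\mu^N_s))$ starts at $\mathbb Eh(\Sigma^{1/2}Z)$ and ends at $h(Y)$. By (21), and since $q+2\le3q$, its jump before $\tau$ is
$$N^{-1/2}\Delta g\cdot\nabla\mathcal U+\frac1{2N}(\Delta g\otimes\Delta g+D\sigma[\theta]):\nabla^2\mathcal U+O(N^{-3/2}\omega^{3q}+N^{-2}\omega^{2q+2}).$$
Integrating the two explicit terms against $\frac N2K\mu\mu$ gives
$$\sqrt N\langle g,Q(\mu,\mu)\rangle\cdot\nabla\mathcal U+\tfrac12\big(\Theta+D\sigma[Q(\mu,\mu)]\big):\nabla^2\mathcal U.$$
By (18), this exactly cancels the derivative between jumps. The diagonal term in (19) contributes $O(N^{-1/2}\|\mu\|_{2q+2})$. The total drift is thus
$$O\big(N^{-1/2}\|\mu\|_{3q+1}+N^{-1}\|\mu\|_{2q+3}\big)=O(N^{-1/2}),$$
by (20). Dynkin's formula, (22), (23) and the bound $|\mathcal U|\le1$ prove the theorem for bounded $\varphi$.

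### Step 5. Unbounded $\varphi$

Let $K_n=1_{\{\omega\le n\}}K$. For $n\ge N\|\rho_0\|_1$, replacing $K$ by $K_n$ does not change the particle system. The solution $\rho^n$ for $K_n$ lives on $\{\varphi\le n\}$.

Let $T_n$ be the largest $t\le T$ with $\int_0^t\|\rho_s^n\|_2ds\le a_1$. On $[0,T_n]$ we have $\|\rho^n_t\|_p\le C$, by (15). The difference $\eta^n=\rho^n-\rho$ solves
$$\dot\eta^n=Q_n(\rho^n+\rho,\eta^n)+(Q_n-Q)(\rho,\rho).$$
By (16) with $r=1$ and dominated convergence,
$$\sup_{t\le T_n}\|\eta^n_t\|_1\le C\int_0^T\!\!\int\omega1_{\{\omega>n\}}K\rho_s\rho_s\,ds\to0 .$$
For every $L\ge1$ we have $\|\rho^n_t\|_2\le a+L\|\eta^n_t\|_1+CL^{-2}$ on $[0,T_n]$. Hence $T_n=T$ for large $n$, and Steps 1–4 apply to $K_n$ on $\{\varphi\le n\}$.

By lower semicontinuity, $\sup_t\|\rho_t\|_p\le C$. By interpolation, $\sup_t\|\eta^n_t\|_r\to0$ for every $r<p$. In particular the centrings converge.

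It remains to check that the covariances converge. Let $f_s$ and $f^{(n)}_s$ be the backward solutions for $(K,\rho)$ and $(K_n,\rho^n)$ with the same terminal value $f^j$. Both are bounded by $C\varphi^q$. On $\{\varphi\le n\}$, their difference solves the backward equation for $(K_n,\rho^n)$ with a source bounded by
$$C(n^{-1}+\|\eta_s^n\|_{q+1})\,\varphi^{q+2}.$$
Since $q+2\le p-1$, Step 1 and duality give $f^{(n)}_s\to f_s$ pointwise. The integrands defining the covariances are bounded by $C\omega^{2q}$, and $2q+1<p$. So we may replace $\rho^n$ by $\rho$ in them with error $o(1)$, and then use dominated convergence.

Letting $n\to\infty$ with $N$ fixed completes the proof. ∎

## 7. Sharpness

**The second moment.** Take $k=x+y$ on $\mathbb N$, and let $\bar x_N$ be the mean of the $N$ initial masses. With $n$ particles present, the total merger rate is $(n-1)\bar x_N$. Given the initial masses, the number of particles at time $t$ is therefore
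$$1+\mathrm{Bin}(N-1,e^{-t\bar x_N}).$$
Let the masses be i.i.d. with finite mean and infinite variance. Then $\sqrt N(\bar x_N-c_N)$ is not tight for any constants $c_N$. For $t>0$, the same follows for $\sqrt N(\langle1,\mu^N_t\rangle-c_N)$. So the second moment in Theorem 1 cannot be replaced by any lower moment, even for $f=1$.

**The rates.** In the same example with unit masses, the bias of $\langle1,\mu_t^N\rangle$ is exactly $(1-e^{-t})/N$. The Edgeworth expansion of the binomial law shows that the order $N^{-1/2}$ in Theorem 2 is also attained.

**The time range.** Take $k=xy$ and $\mu_0=\delta_1$, for which blow-up occurs at time $1$. At $T=1$ we have $\nu(\ell=n)=n^{n-2}e^{-n}/n!$, so $\ell\notin L^2(\nu)$. Then $(\mathcal N-N)/\sqrt N$ is tight under $\mathbb P_N$ but not under $\mathbb Q_N$. Mutual contiguity thus holds for every $T<1$ and fails at $T=1$.
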